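\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\hc}{\widehat{\chi}}
\newcommand{\uphi}{\underline{\phi}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\ext}{\mathrm{ext}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
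\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\title[The modified $J$-equation for nef and big classes]{The modified $J$-equation for nef and big classes on K\"ahler spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the modified $J$-equation of Li--Shi when the space may be singular and the twisting form may degenerate. On a normal compact K\"ahler space with a nef and big twisting class, we prove that the modified $J$-functional is coercive if and only if a Nakai--Moishezon type inequality holds on every torus-invariant proper subvariety. If the twisting form is semi-positive, these conditions yield a bounded solution which is smooth wherever the data are nondegenerate. On a manifold the solution is globally $C^{1,1}$, with no restriction on the way the form degenerates. This extends Takahashi's existence--coercivity theorem, and the criterion he proved for smooth toric varieties, to singular spaces and to the boundary of the K\"ahler cone. We also obtain a numerical sufficient condition for the existence of extremal K\"ahler metrics.
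\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be an irreducible normal compact complex space of dimension $n$ with a K\"ahler form $\hc$. Smooth functions and forms on $X$ are local restrictions of smooth objects under embeddings in $\C^d$. Closed $(1,1)$-forms are assumed to have smooth local potentials, and such a form is K\"ahler if its potentials extend to strictly plurisubharmonic (psh) functions. We write $dd^c=\frac{\sqrt{-1}}{2\pi}\p\bp$.

Suppose that a real torus $T$ acts holomorphically on $X$, preserves $\hc$, and has a smooth moment map. For a manifold this is the setting $T\subset\mathrm{Aut}_{\rm red}(X)$ of \cite{Tak}. ``Invariant'' always means $T$-invariant. Fix a holomorphic vector field $v$ with $\Im v\in\mathrm{Lie}(T)$, put $\xi=\Re v$, and let $\theta$ be its Hamiltonian:
\[
i_v\hc=\frac{\sqrt{-1}}{2\pi}\bp\theta,\qquad \int_X\theta\,\hc^n=0.
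\]
For a function $\phi$ we set $\chi_\phi=\hc+dd^c\phi$ and $\theta_\phi=\theta+\xi\phi$. If $\phi$ is invariant, then $\theta_\phi$ is the Hamiltonian for $\chi_\phi$. Let $\cH^T$ be the set of smooth invariant $\phi$ with $\chi_\phi>0$ on $X_\reg$.

Let $\omega$ be an invariant real closed $(1,1)$-form, and write $\alpha=[\omega]$ and $\beta=[\hc]$. The modified $J$-equation is
\begin{equation}\label{eq:J}
n\,\omega\wedge\chi_\phi^{n-1}=(c_X+\theta_\phi)\chi_\phi^n,\qquad c_X=\frac{n\alpha\cdot\beta^{n-1}}{\beta^n}.
\end{equation}
It is the Euler--Lagrange equation of
\[
J_v^\omega(\phi)=\int_0^1\!\!\int_X\phi\,\big(n\omega\wedge\chi_{t\phi}^{n-1}-(c_X+\theta_{t\phi})\chi_{t\phi}^n\big)\,dt .
\]
This functional is \emph{coercive} if $J_v^\omega\geq\delta I-C$ on $\cH^T$ for some $\delta,C>0$, where $I(\phi)=\int_X\phi(\hc^n-\chi_\phi^n)$.

\subsection{Background and motivation}
For $v=0$, equation \eqref{eq:J} is the $J$-equation of Donaldson \cite{Don99} and X.~X.~Chen \cite{Che00}. Suppose that $X$ is smooth and $\omega$ is K\"ahler. Then solvability is equivalent to the existence of a subsolution (Song--Weinkove \cite{SW08}) and to coercivity (Collins--Sz\'ekelyhidi \cite{CS17}). It is also equivalent to the numerical condition proposed by Lejmi--Sz\'ekelyhidi \cite{LS15}, by the work of G.~Chen \cite{Che21}, Datar--Pingali \cite{DP21} and Song \cite{Son20}. Under the same hypotheses on $X$ and $\omega$, the semistable and unstable cases have recently been treated in \cite{Mur,FM26,Liu26a}.

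Li--Shi \cite{LS16} introduced the case $v\neq0$ and proved the subsolution criterion. Takahashi proved that solvability is equivalent to coercivity \cite[Theorem 1.2]{Tak}. He also conjectured a numerical criterion \cite[Conjecture 1.4]{Tak} and established it for smooth projective toric varieties \cite[Theorem 1.7]{Tak}. These results again require $X$ to be smooth and $\omega$ to be K\"ahler.

Both hypotheses are restrictive. On a minimal model of general type, for instance, the twisting class that occurs in the $K$-energy is $c_1(K_X)$, which is only nef and big. For $v=0$ and $X$ smooth, semi-positive forms were considered by Song--Weinkove \cite{SW13} on surfaces and by T\^o \cite{To23} in higher dimension. In those papers a subsolution is assumed to exist, $\omega$ is bounded below by a power of the defining section of a divisor, and second order estimates are obtained away from that divisor. Sj\"ostr\"om Dyrefelt \cite{SD20} computed coercivity thresholds as long as they are reached inside the K\"ahler cone.

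\subsection{Main results}
For an invariant irreducible subvariety $Y\subset X$ of dimension $p\geq0$, define
\[
\mu(Y)=\frac{\int_Y(p\,\omega\wedge\hc^{p-1}-\theta\,\hc^p)}{\int_Y\hc^p}.
\]
Thus $\mu(X)=c_X$. Our numerical condition is
\begin{equation}\label{eq:NM}
\mu(Y)<c_X\quad\text{for every invariant irreducible subvariety }Y\subsetneq X.
\end{equation}
Fixed points are included. On a manifold $\theta$ attains its minimum at a fixed point, so they account for the condition $c_X+\min\theta>0$ of \cite{Tak}.

We call $\alpha$ \emph{nef} if $\alpha+\tau\beta$ contains a K\"ahler form for every $\tau>0$. We call $\omega$ \emph{semi-positive} if $\omega+\tau\hc$ is itself K\"ahler for every $\tau>0$.

\begin{thm}\label{thm:coercive}
Assume that $\alpha$ is nef and $\alpha^n>0$. Then $J_v^\omega$ is coercive if and only if \eqref{eq:NM} holds.
\end{thm}

Now let $\omega$ be semi-positive, and put $\Omega=\{x\in X_\reg\mid\omega^n(x)>0\}$.

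\begin{dfn}\label{def:sol}
A \emph{subsolution} with margin $\delta>0$ is a smooth invariant function $\uphi$ such that $\chi_{\uphi}$ is K\"ahler and
\[
\Tr_{\chi_{\uphi}|_V}(\omega|_V)-\theta_{\uphi}\leq c_X-\delta
\]
on every locally closed complex submanifold $V\subset X$ with $0\leq\dim V<n$.

A \emph{solution} is a bounded invariant $\hc$-psh function $\phi$ with the following properties. It is smooth on $\Omega$, and $dd^c\phi$ is locally bounded on $X_\reg$. Almost everywhere, \eqref{eq:J} holds and
\begin{equation}\label{eq:adm}
\Tr_{\chi_\phi+\e\hc}\,\omega\leq c_X+\theta_\phi\quad\text{for all }\e>0.
\end{equation}
\end{dfn}

On a manifold this notion of subsolution is that of \cite{LS16}. Condition \eqref{eq:adm} follows from \eqref{eq:J} wherever $\chi_\phi>0$, and it forces $\chi_\phi>0$ on $\Omega$.

\begin{thm}\label{thm:main}
Assume that $\omega$ is semi-positive and $\alpha^n>0$. The following are equivalent.
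\begin{enumerate}
\item $J_v^\omega$ is coercive.
\item Condition \eqref{eq:NM} holds.
\item There is a subsolution.
\item There is a solution, and $\mu(Y)<c_X$ for the invariant irreducible subvarieties $Y\subset X\setminus\Omega$.
\end{enumerate}
Suppose that these conditions hold. If $X$ is smooth, there is a solution in $C^{1,1}(X)$. If $\Omega$ is connected, the solution is unique up to an additive constant.
\end{thm}

When $X$ is smooth and $\omega$ is K\"ahler we have $\Omega=X$, and the theorem reduces to \cite[Theorem 1.2 and Conjecture 1.4]{Tak}. Our main concern is the range beyond that case, where the criterion and the $C^{1,1}$ regularity are, as far as we know, new even for $v=0$. On a projective toric variety with its full torus, singular or not, \eqref{eq:NM} is a finite list of inequalities.

\begin{rk}
The hypothesis $\alpha^n>0$ cannot be removed. Let $X$ be a simple abelian surface of Picard number at least two, with $T$ trivial. In $\mathrm{NS}(X)_\R$ take $\beta$ ample and $\alpha\neq0$ nef with $\alpha^2=0$. Then $\gamma=c_X\beta-\alpha$ is nonzero and nef, with $\gamma^2=0$. Every curve $C$ is ample, so $c_X-\mu(C)=\gamma\cdot C/\beta\cdot C>0$, and \eqref{eq:NM} holds. This ratio tends to zero as $[C]$ approaches the ray of $\gamma$. By Proposition \ref{prop:nec}, $J_v^\omega$ is not coercive.
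\end{rk}

\begin{rk}
The condition on $X\setminus\Omega$ in (4) cannot be removed either. On $\mathbb P^1$ take $v\neq0$ and $\omega=(\theta-\min\theta)\hc$. Then $\phi=0$ is a smooth solution, but $\mu=c_X$ at the minimum point of $\theta$.
\end{rk}

We do not know whether Theorem \ref{thm:coercive} holds for big classes which are not nef. We also leave open uniqueness when $\Omega$ is disconnected, and continuity of the solution at singular points.

\subsection{Relation to extremal K\"ahler metrics}
Li--Shi \cite{LS16} and Delcroix--Jubert \cite{DJ25} showed that lower bounds for $J_v^\omega$ give coercivity of the modified $K$-energy. In \cite[Theorem 6.1]{Tak} this leads to a numerical condition for extremal metrics, conditional on the conjecture made there. Theorem \ref{thm:ext} is an unconditional version. It allows a nef and big class in place of a K\"ahler class, and it reaches the endpoint value of the delta invariant.

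\subsection{Contributions}
There are two main new ingredients. The first is a second order estimate which uses no positive lower bound for $\omega$. A semi-positive smooth matrix function need not have a twice differentiable square root. Along a real line, however, the matrix Fej\'er--Riesz theorem factors its Taylor polynomial with controlled coefficients, and this turns the dangerous terms into a perfect square. The scalar analogue, semiconvexity of the square root of a nonnegative $C^{3,1}$ function, is familiar from degenerate Monge--Amp\`ere equations (compare \cite{GTW99}). The passage from the Laplacian to the real Hessian is in the spirit of \cite{CTW17}.

The second is a coercivity estimate whose slope depends only on $n$ and the margin of a subsolution. The usual argument subtracts a small K\"ahler form from $\omega$, which is impossible here. We add a small multiple of the varying form $\chi_\phi$ instead, and use the resulting solution as a competitor.

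The construction of subsolutions combines known ideas. We use the negatively twisted flow of \cite{CS17,Tak}, and take weak limits of the flow as in \cite{Mur,Liu26a}. We then apply the gluing method of \cite{BK07,Che21} and the induction on subvarieties of \cite{DP04,CS17,Son20}. For $v=0$ and K\"ahler classes on manifolds, uniformity of strict numerical inequalities is also related to the finiteness results of \cite{Liu26b}.

\subsection{Organization of the paper}
Section \ref{sec:pre} collects preliminaries. In Section \ref{sec:NM} we construct subsolutions from \eqref{eq:NM}. Section \ref{sec:coer} proves Theorem \ref{thm:coercive}. Section \ref{sec:deg} contains the a priori estimates and the proof of Theorem \ref{thm:main}. Section \ref{sec:ext} treats extremal metrics.

\section{Preliminaries}\label{sec:pre}

\subsection{Convexity properties}
For Hermitian forms $\omega\geq0$ and $\chi>0$ on $\C^m$, let $\Lambda_k(\omega,\chi)$ be the sum of the $k$ largest eigenvalues of $\chi^{-1}\omega$. Equivalently, it is the maximum of $\Tr_{\chi|_\Pi}(\omega|_\Pi)$ over subspaces $\Pi$ of dimension at most $k$. In particular $\Lambda_m=\Tr_\chi\omega$. If $\chi$ and $\omega$ have matrices $H$ and $\sigma\sigma^*$, completing the square on each $\Pi$ gives
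\begin{equation}\label{eq:var}
\Lambda_k(\omega,\chi)=\max_{\rank B\leq k}\big(2\Re\tr(B^*\sigma)-\tr(B^*HB)\big).
\end{equation}
Hence $\Lambda_k$ is convex and non-increasing in $\chi$. It is non-decreasing and subadditive in $\omega$.

If $g$ is a regularized maximum \cite[Lemma I.5.18]{Dem12} of functions $g_i$, then at each point $\chi_g\geq\sum a_i\chi_{g_i}$ and $\xi g=\sum a_i\xi g_i$, with $a_i\geq0$ and $\sum a_i=1$. So an upper bound for $\Lambda_k(\omega,\chi_g)-\theta_g$ is preserved by regularized maxima. An invariant upper bound is also preserved by averaging over $T$.

\subsection{Hamiltonians and functionals}
Let $M$ be a complex manifold of dimension $m$ with a $T$-action. Let $\omega,\chi$ be invariant closed $(1,1)$-forms, and let $\theta$ be a Hamiltonian of $v$ for $\chi$, not necessarily normalized. We use the notation $\chi_\phi,\theta_\phi$ for such data as well. For $s\in\R$ put
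\begin{align*}
\Phi_s(\phi)&=(s+\theta_\phi)\chi_\phi^m-m\,\omega\wedge\chi_\phi^{m-1},\\
\Psi_s(\phi)&=(s+\theta_\phi)\chi_\phi^{m-1}-(m-1)\,\omega\wedge\chi_\phi^{m-2}.
\end{align*}
For invariant $\phi$ and $w$ we have $\frac{m\sqrt{-1}}{2\pi}\p\theta_\phi\wedge\bp w\wedge\chi_\phi^{m-1}=(\xi w)\chi_\phi^m$. Therefore
\begin{equation}\label{eq:stokes}
\frac{d}{dt}\Phi_s(\phi+tw)=\frac{m\sqrt{-1}}{2\pi}\,d\big(\bp w\wedge\Psi_s(\phi+tw)\big).
\end{equation}
If $M$ is compact, it follows that $\int_M\Phi_s(\phi)$ is independent of $\phi$, and that $-\int_M\dot\phi\,\Phi_s(\phi)$ is the differential of a functional. For $s=\mu(M)$ this functional is $J_v^\omega$. It is linear in the pair $(\omega,v)$, and $J_0^\chi=I-J$, where $J$ is Aubin's functional. Recall that $\frac{1}{m+1}I\leq I-J\leq I$ and $0\leq J\leq I$.

These facts apply on $X$ and its subvarieties by passing to resolutions. In particular $\mu(Y)$ does not depend on the invariant representatives of $\alpha$ and $\beta$. Replacing $\omega$ by $\omega+dd^cf$ adds the bounded term $\int_Xf(\chi_\phi^n-\hc^n)$ to $J_v^\omega$. Changing the reference form in $\beta$ changes $J_v^\omega$ and $I$ by bounded amounts.

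\subsection{Resolutions}\label{sec:res}
Let $Y\subset X$ be invariant and irreducible, and let $Z_0\subsetneq Y$ be an invariant analytic set containing $Y_\sing$. Blow up $Z_0$ and apply canonical resolution of singularities \cite{BM97}. This gives an equivariant map $\pi\colon M\to Y$ from a manifold, biholomorphic over $Y\setminus Z_0$. It also gives an effective divisor with support $E=\pi^{-1}(Z_0)$ whose negative is $\pi$-ample.

Let $\ell\leq0$ be a small multiple of the logarithm of the squared norm of its defining section, for a suitable invariant metric. Then $\ell\to-\infty$ along $E$, and
\[
\kappa=\pi^*\hc+dd^c\ell,\qquad\theta_\kappa=\pi^*\theta+\xi\ell
\]
extend from $M\setminus E$ to a K\"ahler form on $M$ and its Hamiltonian. Here $\xi\ell$ is smooth because $v$ is tangent to $E$. In the same way, the whole $T$-action on $M$ is Hamiltonian. If $Z_0=\emptyset$ we take $\ell=0$.

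For $Y=X$, $Z_0=X_\sing$ and $\omega$ semi-positive, we shall use the K\"ahler data
\begin{equation}\label{eq:pert}
\omega_\e=\pi^*\omega+\e^2\kappa,\qquad\hc_\e=\pi^*\hc+\e\kappa,\qquad\widehat\theta_\e=\pi^*\theta+\e\theta_\kappa .
\end{equation}
The slope $c_\e$ of $M$ for these data tends to $c_X$ as $\e\to0$. By subadditivity, for $a>0$,
\begin{equation}\label{eq:pert2}
\Lambda_k(\omega_\e,a\pi^*\hc+\e\kappa)\leq a^{-1}\Lambda_k(\omega,\hc)+n\e\quad\text{on }M\setminus E.
\end{equation}
On a compact K\"ahler manifold, the extrema of the Hamiltonian do not depend on the invariant K\"ahler potential \cite[Lemma 2.10]{Tak}. Applying this to $\hc_\e$ and letting $\e\to0$, we get $|\theta_\phi|\leq\max_X|\theta|$ for all $\phi\in\cH^T$.

\subsection{The nondegenerate case}
We use the following known results.

\begin{thm}\label{thm:known}
Let $M$ be a compact manifold of dimension $m$ with a Hamiltonian $T$-action and invariant K\"ahler forms $\omega,\chi$. Let $\theta$ be a Hamiltonian of $v$ for $\chi$, and let $c=\mu(M)$.
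\begin{enumerate}
\item (\cite[Section 3]{LS16}; see also \cite[Theorem 1.1]{Tak}.) If $\Lambda_{m-1}(\omega,\chi)-\theta<c$ on $M$, then there is a smooth invariant K\"ahler potential $\phi$ with $\Tr_{\chi_\phi}\omega=c+\theta_\phi$. It minimizes $J_v^\omega$ among invariant K\"ahler potentials.
\item (\cite[Lemmas 3.1 and 3.2]{Tak}, and \cite{LS16} for $b=0$.) Suppose that $\omega\leq K\chi$ and $|\theta|\leq K$. There are $b_0,K'>0$, depending only on $m$ and $K$, such that for $0\leq b\leq b_0$ the flow
\[
\dot\phi=s_b+\theta_\phi-\Tr_{\chi_\phi}\omega+b\frac{\omega^m}{\chi_\phi^m},\qquad\phi_0=0,\qquad s_b=c-b\frac{\int_M\omega^m}{\int_M\chi^m},
\]
exists for all $t\geq0$, is invariant, and satisfies $\Tr_{\chi_\phi}\omega\leq K'$.
\end{enumerate}
\end{thm}

We may assume that $b_0\leq(K')^{1-m}$. Then along the flow
\begin{equation}\label{eq:FtoP}
\Lambda_{m-1}(\omega,\chi_\phi)\leq\Tr_{\chi_\phi}\omega-b\frac{\omega^m}{\chi_\phi^m}.
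\end{equation}

\section{A Nakai--Moishezon type criterion for subsolutions}\label{sec:NM}

\subsection{Time averages of the modified $J$-flow}
For a psh potential $u$, let $\chi_u^{\rm ac}$ be the absolutely continuous part of $\chi_u$. Since $u\in W^{1,1}$, the function $\theta_u$ is integrable. In a coordinate chart, $\varrho_r$ denotes a standard radial mollifier at scale $r$.

\begin{lem}\label{lem:flow}
In the setting of Theorem \ref{thm:known}(2), let $(k,b)$ be $(m,0)$ or $(m-1,b_0)$. There is an invariant $\chi$-psh function $u$ with $\chi_u\geq\omega/K'$ and
\[
\Lambda_k(\omega,\chi_u^{\rm ac})-\theta_u\leq s_b\quad\text{almost everywhere.}
\]
\end{lem}

\begin{proof}
Along the flow $\int_M\dot\phi\,\chi_\phi^m=0$. So the Monge--Amp\`ere energy of $\phi_t$ vanishes, and hence $\sup\phi_t\geq0$. By \eqref{eq:FtoP} we have $\Lambda_k(\omega,\chi_\phi)-\theta_\phi\leq s_b-\dot\phi$. By convexity, the average $u_t=\frac1t\int_0^t\phi_{t'}\,dt'$ satisfies $\chi_{u_t}\geq\omega/K'$ and
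\[
\Lambda_k(\omega,\chi_{u_t})-\theta_{u_t}\leq s_b-\frac{\phi_t}{t}\leq s_b+e_t,\qquad e_t=\frac{\sup\phi_t-\phi_t}{t}.
\]
Sup-normalized $\chi$-psh functions form a compact subset of $L^1$. Thus $e_t\to0$ in $L^1$, and $u_t-\sup u_t$ converges along a sequence $t\to\infty$ to some $u$. In a chart, Jensen's inequality gives
\[
\Lambda_k\big(\omega(x),(\chi_{u_t}*\varrho_r)(x)\big)\leq\big((s_b+\theta_{u_t}+e_t)*\varrho_r\big)(x)+Cr.
\]
Let first $t\to\infty$ and then $r\to0$, and use the Lebesgue differentiation theorem.
\end{proof}

\subsection{Local smoothing and gluing}
The next lemma adapts \cite[Section 4]{Che21} to the presence of a Hamiltonian.

\begin{lem}\label{lem:glue}
Let $(M,\chi,\theta)$ be as in Theorem \ref{thm:known}, let $\omega$ be smooth and semi-positive, and let $s\in C^0(M)$. Let $u$ be an invariant function such that $\chi_u$ is a K\"ahler current and $\Lambda_k(\omega,\chi_u^{\rm ac})-\theta_u\leq s$ almost everywhere. For every $\e>0$ there is an invariant analytic set $Z\subsetneq M$, empty if $u$ is bounded, with the following property.

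Let $E\subsetneq M$ be analytic and let $U$ be a neighborhood of $Z\cup E$ (both may be empty). Suppose that $f\in C^\infty(U\setminus E)$ tends to $+\infty$ along $E$ and satisfies
\begin{equation}\label{eq:glue}
\chi_f>0,\qquad\Lambda_k(\omega,\chi_f)-\theta_f<s+\e.
\end{equation}
Then there is $g\in C^\infty(M\setminus E)$ which satisfies \eqref{eq:glue} and equals $f$ near $E$.
\end{lem}

\begin{proof}
Choose finitely many coordinate balls $B_j'\Subset B_j\Subset B_j''$ such that the $B_j'$ cover $M$. Let $\rho_j$ be a potential of $\chi$ on $B_j''$, and put
\[
\varphi_j=\rho_j+u,\qquad u_{j,r}=\varphi_j*\varrho_r-\rho_j.
\]
Fix a small $r_0$. For $x\in\overline{B_j}$ and $r<r_0/3$ let
\[
m_j(x,r)=\sup_{|y-x|\leq r}\varphi_j(y),\qquad\nu_j(x,r)=\frac{m_j(x,r_0)-m_j(x,r)}{\log(r_0/r)}.
\]
The function $m_j$ is convex in $\log r$. Hence $\nu_j(x,r)$ decreases to the Lelong number $\nu(u,x)$ as $r\to0$, and
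\begin{equation}\label{eq:scale}
|m_j(x,ar)-m_j(x,r)|\leq|\log a|\,\nu_j(x,r)\qquad(0<a\leq r_0/r).
\end{equation}
Apply the sub-mean value inequality on the ball of radius $2r$ about a point where $m_j(x,r)$ is attained. Together with \eqref{eq:scale} for $a=3$, it gives
\begin{equation}\label{eq:osc}
r^{-2m}\int_{|y-x|\leq r}|\varphi_j(y)-m_j(x,r)|\,dy\leq C\nu_j(x,r).
\end{equation}

Let $\eta>0$ be small. The constants $C,C_0$ below do not depend on $\eta$, $r$ or $f$, and $r$ is taken small in terms of $\eta$ and $f$. Call $(j,x)$ \emph{active} if $u_{j,r}(x)\geq2\eta\log r$. In that case $\nu_j(x,r)\leq3\eta$. Coordinate changes distort small balls by a bounded factor. So \eqref{eq:scale} and \eqref{eq:osc} show that for every $i$ with $x\in\overline{B_i}$ we have $\nu_i(x,r)\leq3\eta$ and
\begin{equation}\label{eq:overlap}
|u_{i,r}(x)-u_{j,r}(x)|\leq C_0\eta.
\end{equation}

Next we commute $\xi$ with convolution. Integration by parts gives
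\begin{multline*}
\xi(\varphi_j*\varrho_r)(x)-\big((\xi\varphi_j)*\varrho_r\big)(x)\\
=-\int\big(\varphi_j(y)-m_j(x,r)\big)\,\mathrm{div}_y\big[(\xi(x)-\xi(y))\varrho_r(x-y)\big]\,dy.
\end{multline*}
The divergence is $O(r^{-2m})$. By \eqref{eq:osc}, the commutator is $O(\eta)$ at an active pair.

Choose smooth functions $-1\leq\tau_j\leq0$ with $\tau_j=0$ on $B_j'$ and $\tau_j=-1$ near $\p B_j$. Put $g_j=u_{j,r}+(C_0+1)\eta\tau_j$. Since $\chi_u$ is a K\"ahler current, $\chi_{g_j}\geq C^{-1}\chi$ for small $\eta$. The same lower bound controls the errors from freezing $\omega$ at $x$ and from $\tau_j$. Jensen's inequality and the commutator estimate therefore give
\[
\Lambda_k(\omega,\chi_{g_j})-\theta_{g_j}\leq s+C\eta
\]
at active pairs. Fix $\eta<1$ with $C\eta<\e$, and let $Z=\{\nu(u,\cdot)\geq\eta/2\}$. This set is invariant, and it is analytic by Siu's theorem.

Let $U_1\Subset U$ be a neighborhood of $Z\cup E$, and put $g_0=f+\eta\log r$ on $\overline{U_1}\setminus E$. By Dini's theorem $\nu_j(x,r)<\eta/2$ outside $U_1$, so there $u_{j,r}\geq\frac\eta2\log r-C$. For small $r$ we conclude the following.
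\begin{itemize}
\item Every pair $(j,x)$ with $x\notin U_1$ is active, and $g_j>g_0+1$ on $\overline{B_j}\cap\p U_1$.
\item If $(j,x)$ is not active and $x\notin E$, then $g_j(x)<g_0(x)-1$, because $f$ is bounded below on $U_1\setminus E$.
\item If $(j,x)$ is active and $x\in\p B_j\cap B_i'$, then $g_j(x)\leq g_i(x)-\eta$, by \eqref{eq:overlap}.
\end{itemize}
Hence the regularized maximum of $g_0$ and the $g_j$, with parameter $\eta/4$, is smooth on $M\setminus E$. At each point it involves only $g_0$ and active terms, so it satisfies \eqref{eq:glue}. It equals $g_0$ near $E$. Subtracting $\eta\log r$ gives $g$.
\end{proof}

\subsection{Induction on subvarieties}
In this subsection $\omega$ is a K\"ahler form on $X$ with $\omega\leq K\hc$ and $|\theta|\leq K$. Let $b_1=b_0(n,2K+1)$, and fix $s\in\R$.

A smooth function $f$, not necessarily invariant, is \emph{good} at $x\in X$ if the following holds for some local embedding of $X$ in $\C^d$. The forms $\omega$ and $\chi_f$ have closed extensions which are positive at $x$, and $\Tr_{\chi_f}\omega-\theta_f<s$ at $x$, the trace being taken on $\C^d$. This is an open condition on $x$. It implies the same inequality on all submanifolds of $X$ near $x$, with a uniform margin.

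\begin{lem}\label{lem:step}
Let $Y$ and $Z_0$ be as in Section \ref{sec:res}, with $p=\dim Y\geq1$. Assume one of the following:
\begin{enumerate}
\item[(a)] $k=p$ and $s>\mu(Y)$;
\item[(b)] $Y=X$, $k=n-1$ and $s>c_X-b_1\alpha^n/\beta^n$.
\end{enumerate}
Then there is an invariant analytic set $Z'$ with $Z_0\subset Z'\subsetneq Y$ and the following property. For every $f$ which is good along $Z'$, there is $g\in C^\infty(Y\setminus Z_0)$, equal to $f$ near $Z_0$, such that $\chi_g>0$ and $\Lambda_k(\omega,\chi_g)-\theta_g<s$ on $Y\setminus Z_0$.
\end{lem}

\begin{proof}
On the resolution $M$ consider
\[
\omega_M=\pi^*\omega+\e\kappa,\qquad\chi_M=(1-\e)\pi^*\hc+\e\kappa,\qquad\theta_M=\pi^*\theta+\e\xi\ell.
\]
For small $\e$ we have $\omega_M\leq(2K+1)\chi_M$ and $|\theta_M|\leq2K+1$. The intersection numbers converge to those of $Y$ as $\e\to0$. So for small $\e$, Lemma \ref{lem:flow} gives a K\"ahler current satisfying its inequality with $s_b<s$. Since $\pi^*\omega\leq\omega_M$, the inequality also holds for $\pi^*\omega$.

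Apply Lemma \ref{lem:glue} to $\pi^*\omega$ with error $s-s_b$, and put $Z'=Z_0\cup\pi(Z)$. If $f$ is good along $Z'$, then $\pi^*f-\e\ell$ satisfies the hypotheses of that lemma, because $\chi_M=\pi^*\hc+\e\,dd^c\ell$ off $E$. Add $\e\ell$ to the resulting function.
\end{proof}

\begin{lem}\label{lem:nbhd}
Let $Z\subset X$ be an invariant closed analytic set. Suppose that $\mu(Y)<s$ for every invariant irreducible $Y\subset Z$. Then some smooth function on a neighborhood of $Z$ is good along $Z$.
\end{lem}

\begin{proof}
We use induction on $\dim Z$ and on the number of components of that dimension, starting from the empty set. Write $Z=Y\cup Z_1$, where $Y$ is a component of maximal dimension and $Z_1$ is the union of the others. All components are invariant, since $T$ is connected.

If $\dim Y\geq1$, put $Z_0=Y_\sing\cup(Y\cap Z_1)$ and let $Z'$ be given by Lemma \ref{lem:step}(a). By induction there is a function $f$ which is good along $Z'\cup Z_1$, and the lemma provides $g$ on $Y\setminus Z_0$. If $Y$ is a point, put $Z_0=\emptyset$ and $g=0$, and take $f$ good along $Z_1$. In both cases
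\[
\Tr_{\chi_g|_Y}(\omega|_Y)-\theta_g<s\quad\text{on }Y\setminus Z_0.
\]

By a partition of unity, extend $g$ to a smooth function $\tilde g$ near $Z$ which equals $f$, and is good, on an open neighborhood $U_0$ of $Z_0\cup Z_1$. The set $Y\setminus U_0$ is a compact subset of $Y_\reg$. Let $q=\sum_j\zeta_j|h_j|^2$, where each $h_j$ is a tuple of local generators of the ideal of $Y$. Here the $\zeta_j\geq0$ are cut-off functions supported away from $Z_1$, with $\sum\zeta_j>0$ on $Y\setminus U_0$. Along $Z$, the natural ambient extensions of $q$ satisfy $dq=0$ and $dd^cq\geq0$. Thus $\tilde g+Aq$ is good along $Z\cap U_0$ for every $A\geq0$.

At $x\in Y\setminus U_0$, choose a local embedding and generators $h$ of the ideal of $X$. We extend $\tilde g+Aq$ as $\tilde g+A(q+|h|^2)$. The Levi form of $q+|h|^2$ at $x$ is semi-positive with kernel $T_xY$. As $A\to\infty$, the extended form becomes positive and the ambient trace of $\omega$ tends to the trace on $T_xY$. The Hamiltonian term equals $\theta_g(x)$, since $\xi$ is tangent to $Y$. Hence $\tilde g+Aq$ is good at $x$ for large $A$. By openness, monotonicity in $A$ and compactness, a single $A$ works for all $x$.
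\end{proof}

\begin{prop}\label{prop:sub}
Suppose that $s>c_X-b_1\alpha^n/\beta^n$, and that $\mu(Y)<s$ for all invariant irreducible $Y\subsetneq X$. Then there are $s'<s$ and a smooth invariant $\uphi$, with $\chi_{\uphi}$ K\"ahler, such that:
\begin{enumerate}
\item $\Tr_{\chi_{\uphi}|_V}(\omega|_V)-\theta_{\uphi}\leq s'$ on every locally closed submanifold $V$ of dimension less than $n$;
\item $\Tr_{\chi_{\uphi}}\omega-\theta_{\uphi}\leq s'$ on $U\cap X_\reg$, for some neighborhood $U$ of $X_\sing$.
\end{enumerate}
In particular $\mu(Y)\leq s'$ for all invariant irreducible $Y\subsetneq X$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:step}(b) with $Z_0=X_\sing$, and take $f$ from Lemma \ref{lem:nbhd} applied to $Z'$. The resulting $g$ equals $f$ near $X_\sing$, so it is a smooth K\"ahler potential on $X$. By compactness it satisfies (1) and (2) for some $s'<s$ and some invariant $U$. Now average over $T$. The last assertion follows by integrating (1) over $Y_\reg$.
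\end{proof}

\subsection{Nef and big classes}
Let $\alpha$ be nef. For $0<\tau\leq1$ choose an invariant K\"ahler form $\omega_\tau=\omega+\tau\hc+dd^cf_\tau$. If $\omega$ is semi-positive we take $f_\tau=0$.

\begin{cor}\label{cor:nef}
Assume that $\alpha$ is nef, $\alpha^n>0$, and \eqref{eq:NM} holds. Then there is $\delta>0$ such that, for all small $\tau$, the conclusion of Proposition \ref{prop:sub} holds for $\omega_\tau$ with $s'=c_X-\delta$.
\end{cor}

\begin{proof}
Choose $K\geq\max|\theta|$ such that $(K-1)\hc-\omega$ is K\"ahler. The K\"ahler form $\hc+dd^cf_\tau/K$ dominates $\omega_\tau/K$, and its Hamiltonian is bounded by $K$. Using it as the reference form, we see that $b_1$ can be taken independent of $\tau$. Put $\delta_1=b_1\alpha^n/\beta^n>0$. The slopes for $\omega_\tau$ are
\[
\mu_\tau(Y)=\mu(Y)+\tau\dim Y,
\]
and $(\alpha+\tau\beta)^n\geq\alpha^n$. So Proposition \ref{prop:sub} applies to $\omega_\tau$ whenever $s>c_X+n\tau-\delta_1$ and $\mu_\tau(Y)<s$ for all proper $Y$.

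We show by descending induction on $p$ that $\sup_{\dim Y=p}\mu(Y)<c_X$ for $p<n$. Suppose that $\mu(Y)\leq c_X-\delta_2$ whenever $p<\dim Y<n$, where $\delta_2>0$. Take $n\tau<\min\{\delta_1,\delta_2\}$ and $s=c_X+p\tau$. Then $\mu_\tau(Y)<s$ for every proper $Y$: use \eqref{eq:NM} if $\dim Y\leq p$, and the choice of $\tau$ otherwise. Proposition \ref{prop:sub} gives $s'<s$ with $\mu_\tau(Y)\leq s'$ for all proper $Y$. For $\dim Y=p$ this says $\mu(Y)\leq c_X-(s-s')$, which completes the induction.

Now put $2\delta=\min\{\delta_1,\,c_X-\sup_{Y\neq X}\mu(Y)\}>0$. For $n\tau<\delta$, apply Proposition \ref{prop:sub} with $s=c_X-\delta$.
\end{proof}

\section{Coercivity of the modified $J$-functional}\label{sec:coer}

\subsection{Subsolutions imply coercivity}

\begin{prop}\label{prop:coer}
There is $\gamma_n>0$, depending only on $n$, with the following property. If $\omega$ is semi-positive and has a subsolution with margin $\delta$, then $J_v^\omega\geq\gamma_n\delta I-C$ on $\cH^T$ for some $C$.
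\end{prop}

\begin{proof}
We may assume that the subsolution is $0$. By \eqref{eq:pert2}, the data \eqref{eq:pert} have the subsolution $0$ with margin $\delta/2$ for small $\e$. For fixed $\phi\in\cH^T$, the corresponding functionals at $\pi^*\phi$ converge to $J_v^\omega(\phi)$ and $I(\phi)$. So it suffices to treat K\"ahler data $(\omega,\chi,\theta)$ on a manifold $(M,\kappa)$, with slope $c$ and margin $\delta$. We must check that $C$ depends only on $\kappa$ and on upper bounds for $\omega$, $\chi$ and $|c+\theta|$.

Fix an invariant K\"ahler potential $\phi$, and put
\[
\delta'=\delta/n^2,\qquad\omega'=\omega+\delta'\chi_\phi.
\]
The slopes for $\omega'$ are $\mu(Y)+\delta'\dim Y$, and $\mu(Y)<c$ for all $Y\subsetneq M$. By Proposition \ref{prop:sub} and Theorem \ref{thm:known}(1), there is $w$ with $\Tr_{\chi_w}\omega'=c+n\delta'+\theta_w$, and $w$ minimizes $J_v^{\omega'}=J_v^\omega+\delta'J_0^{\chi_\phi}$. Hence
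\begin{equation}\label{eq:prox}
J_v^\omega(\phi)\geq J_v^\omega(w)+\delta'\big(J_0^{\chi_\phi}(w)-J_0^{\chi_\phi}(\phi)\big)\geq J_v^\omega(w)+\frac{\delta'}{n+1}I(\phi,w),
\end{equation}
where $I(\phi,w)=\int_M(w-\phi)(\chi_\phi^n-\chi_w^n)$.

We estimate $j(t)=J_v^\omega(tw)$. Since $\int_M\Phi_c(0)=0$,
\[
j'(0)=-\int_M(w-\sup w)\,\Phi_c(0)\geq-C,
\]
with $C$ as required. We have $\Lambda_{n-1}(\omega,\chi_w)-\theta_w\leq c+n\delta'$, so by convexity
\[
\Lambda_{n-1}(\omega,\chi_{tw})-\theta_{tw}\leq c-(1-t)\delta+tn\delta'.
\]
With $\Gamma=\frac{\sqrt{-1}}{2\pi}\p w\wedge\bp w$, formula \eqref{eq:stokes} gives
\[
j''(t)=n\int_M\Gamma\wedge\Psi_c(tw)\geq n\big((1-t)\delta-tn\delta'\big)\int_M\Gamma\wedge\chi_{tw}^{n-1}.
\]
Expand $\chi_{tw}=(1-t)\chi+t\chi_w$. For $0\leq k\leq n-1$,
\begin{multline*}
\int_0^1\big((1-t)\delta-tn\delta'\big)t^k(1-t)^{n-k}\,dt\\
=\frac{k!\,(n+1-k)!}{(n+2)!}\Big(\delta-n\delta'\frac{k+1}{n+1-k}\Big)\geq\frac{\delta}{2(n+2)!}.
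\end{multline*}
Since $I(w)=\sum_k\int_M\Gamma\wedge\chi_w^k\wedge\chi^{n-1-k}$ is a sum of nonnegative terms, we obtain
\[
J_v^\omega(w)=j'(0)+\int_0^1(1-t)j''(t)\,dt\geq\frac{\delta}{2(n+2)!}I(w)-C.
\]
Combine this with \eqref{eq:prox} and the quasi-triangle inequality $I(\phi)\leq C_n(I(\phi,w)+I(w))$ of \cite[Theorem 1.8]{BBEGZ19}.
\end{proof}

\subsection{Coercivity implies the numerical condition}
As in \cite{LS15}, we use the deformation to the normal cone. No positivity of $\omega$ is needed here.

\begin{prop}\label{prop:nec}
If $J_v^\omega\geq\delta I-C$ on $\cH^T$, then $\mu(Y)\leq c_X-\delta$ for every invariant irreducible $Y\subsetneq X$.
\end{prop}

\begin{proof}
Let $p=\dim Y$. Let $\pi\colon M\to X$ be an equivariant resolution of the blow-up of $Y$, and let $D$ be the divisor defined by the pulled-back ideal. If $h_j$ are local tuples of generators of the ideal of $Y$, the functions $\log|h_j|^2$ differ by bounded amounts on overlaps. Glue them by a regularized maximum, after adding cut-off functions, and average over $T$. This gives an invariant function $\psi$, smooth off $Y$, with $dd^c\psi\geq-C\hc$. On $M$ we have $dd^c\psi=[D]+\eta$ with $\eta$ smooth, and $\xi\psi$ is smooth.

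Put $s=c_X-\delta$, and define the polynomial
\[
F(r)=\int_{M\setminus D}\Phi_s(r\psi).
\]
Let $\e>0$ be small. Let $\gamma$ be a smooth convex function which is constant on $(-\infty,-1]$ and equals $\e x$ for $x\geq1$. Then $\phi_t=\gamma(\psi+t)-\e t$ lies in $\cH^T$, and $\int_X\phi_t\hc^n$ is bounded. The primitive of $-\int\dot\phi\,\Phi_s(\phi)$ is $J_v^\omega-\delta J+\delta\int_X\phi\,\hc^n$. It is therefore bounded below along $\phi_t$. Its derivative is
\[
\int_M\big(\e-\gamma'(\psi+t)\big)\Phi_s(\phi_t)=\e F(0)-\int_{-1}^1\gamma''(x)\int_{\{\psi>x-t\}}\Phi_s(\phi_t)\,dx.
\]
On the level set $\{\psi=x-t\}$, the functions $\phi_t$ and $\gamma'(x)\psi$ have the same differential. By \eqref{eq:stokes} and Stokes' theorem, for almost every $x$ we may replace $\Phi_s(\phi_t)$ by $\Phi_s(\gamma'(x)\psi)$ in the inner integral. Letting $t\to\infty$, we conclude that
\begin{equation}\label{eq:slice}
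\int_0^\e\big(F(0)-F(r)\big)\,dr\geq0\quad\text{for all small }\e.
\end{equation}

By \eqref{eq:stokes} and the Poincar\'e--Lelong formula, $F'(r)=-n\int_D\Psi_s(r\psi)$, where $\Psi_s(r\psi)$ is extended smoothly. Forms pulled back from $X$ of bidegree higher than $(p,p)$ vanish on $D$. Expanding in $r$ and integrating along the fibers of $D\to Y$, we get
\[
F'(r)=-n\binom{n-1}{p}\,e\,\big(s-\mu(Y)\big)\Big(\int_Y\hc^p\Big)r^{n-1-p}+O(r^{n-p}).
\]
Here $e$ is the integral of $\eta^{n-1-p}$ over the generic fiber. It is positive, because the negative of the exceptional divisor is relatively ample on the blow-up of $Y$. Now \eqref{eq:slice} gives $s\geq\mu(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coercive}]
Necessity is Proposition \ref{prop:nec}. Conversely, assume \eqref{eq:NM}. By Corollary \ref{cor:nef}, $\omega_\tau$ has a subsolution whose margin $\delta$ is independent of small $\tau$. Proposition \ref{prop:coer} then gives
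\[
J_v^\omega\geq J_v^{\omega_\tau}-\tau J_0^{\hc}-C_\tau\geq(\gamma_n\delta-\tau)I-C_\tau'.
\]
Take $\tau<\gamma_n\delta$.
\end{proof}

\section{The degenerate modified $J$-equation}\label{sec:deg}

\subsection{A factorization lemma}
We use the matrix Fej\'er--Riesz theorem \cite{Yak70,RR85}: a Hermitian matrix polynomial of degree $2d$ which is semi-positive on $\R$ equals $\sigma(t)\sigma(t)^*$ for some square complex matrix polynomial $\sigma$ of degree at most $d$. We write $|\cdot|$ for the Hilbert--Schmidt norm.

\begin{lem}\label{lem:FR}
Let $G(t)$, $|t|\leq a$, be a semi-positive Hermitian $n\times n$ matrix with $\|G\|_{C^4}\leq K$. Then there is a quadratic matrix polynomial $\sigma(t)$, with coefficients bounded in terms of $n$, $a$ and $K$, such that $G(t)=\sigma(t)\sigma(t)^*+O(t^4)$.
\end{lem}

\begin{proof}
Let $G_3$ be the cubic Taylor polynomial of $G$ at $0$. For $C=C(n,a,K)$ large, $G_3(t)+Ct^4\,\mathrm{Id}$ dominates $G(t)$ for $|t|\leq a$ and is positive for $|t|\geq a$. So it equals $\sigma\sigma^*$ with $\deg\sigma\leq2$. Taking traces bounds $|\sigma(t)|$ on $[-1,1]$, and hence bounds the coefficients of $\sigma$.
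\end{proof}

\subsection{A priori estimates}

\begin{prop}\label{prop:est}
Let $M$ be a compact $n$-dimensional manifold with a Hamiltonian $T$-action and an invariant K\"ahler form $\kappa$. Let $\omega,\chi$ be invariant K\"ahler forms whose $C^4$ norms with respect to $\kappa$ are at most $K$. Let $\phi$ be a smooth invariant K\"ahler potential with
\[
\Tr_{\chi_\phi}\omega=c+\theta_\phi,\qquad\sup\phi=0.
\]
Let $E\subsetneq M$ be analytic, and let $\psi\leq0$ be a smooth function on $M\setminus E$ which tends to $-\infty$ along $E$. Assume that $\|\psi\|_{L^1}\leq K$ and that, for some $\delta>0$,
\[
\delta\kappa<\chi_\psi\leq K\kappa,\qquad\Lambda_{n-1}(\omega,\chi_\psi-\delta\kappa)-\theta_\psi\leq c-\delta.
\]
Then
\[
\phi\geq\psi-C,\qquad\Tr_\kappa\chi_\phi\leq Ce^{-A\psi}.
\]
If $E=\emptyset$ and $\psi=0$, then also $\|\phi\|_{C^2}\leq C$. The constants $A$ and $C$ depend only on $(M,\kappa)$, $v$, $K$ and $\delta$. In particular they do not depend on a positive lower bound for $\omega$.
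\end{prop}

\begin{proof}
At a given point, take $\kappa$-normal holomorphic coordinates in which the matrix $H=(h_{i\bar j})$ of $\chi_\phi$ is diagonal, with entries $\lambda_i$. Let $G$ be the matrix of $\omega$, and put
\[
Q=\tr(H^{-1}G),\qquad\Xi=H^{-1}GH^{-1},\qquad N=\tr\Xi,\qquad S=1+\Tr_\kappa\chi_\phi.
\]
Let $b^2>0$ be the smallest eigenvalue of $\Xi$. The linearized operator is $\cL f=\tr\big(\Xi\,(f_{i\bar j})\big)+\xi f$. We write $|\cdot|_\Xi$ for the norm on $(1,0)$- and $(0,1)$-forms defined by $\Xi$.

\smallskip\noindent\textbf{Step 1. Differentiating the equation.}
For constant real directions $e,e'$ define the symmetric form
\[
\cQ(e,e')=\p_e\p_{e'}Q+\tr(\Xi\,\p_e\p_{e'}H),
\]
and extend it complex bilinearly. Fix a unit vector $e$, and denote $\p_e$ by a dot. Apply Lemma \ref{lem:FR} to $G$ along the line in direction $e$, and put $B=H^{-1}\sigma$. Then $BB^*=\Xi$ and $|B|^2=N$. Substituting $G=\sigma\sigma^*$, which holds to the order needed, we find
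\begin{align*}
\cQ(e,e)&=2\tr(H^{-1}\dot HH^{-1}\dot HH^{-1}G)-2\tr(H^{-1}\dot HH^{-1}\dot G)+\tr(H^{-1}\ddot G)\\
&=2\big|H^{-1/2}(\dot HB-\dot\sigma)\big|^2+2\Re\tr(B^*\ddot\sigma).
\end{align*}
Let $H_1=H+\frac1n\mathrm{Id}$. Apply to each row the inequality
\[
\frac{|x|^2}{\lambda+1/n}\leq\frac{|x-y|^2}{\lambda}+n|y|^2.
\]
This gives
\begin{equation}\label{eq:Qlower}
\cQ(e,e)\geq2\tr(\dot HH_1^{-1}\dot H\,\Xi)-C(1+N).
\end{equation}
The right side no longer involves $\sigma$, so we may add these inequalities over different directions. Using $\p_kh_{i\bar l}=\p_ih_{k\bar l}$, we obtain
\begin{equation}\label{eq:Qtrace}
\sum_k\cQ_{k\bar k}\geq\sum_{k,l}\frac{|\p h_{k\bar l}|_\Xi^2+\big|\sum_j\p_kh_{l\bar j}\,d\bar z^j\big|_\Xi^2}{\lambda_l+1/n}-C(1+N).
\end{equation}
In the same way, differentiating once,
\begin{equation}\label{eq:first}
\p_eQ+\tr(\Xi\,\p_eH)=2\Re\tr(B^*\dot\sigma)=O(1+N).
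\end{equation}

\smallskip\noindent\textbf{Step 2. The barrier.}
Let $H'$ be the matrix of $\chi_\psi-\delta\kappa$. Since $\theta_\phi=Q-c$ and $Q=\tr(\Xi H)=\tr(B^*\sigma)$,
\[
\cL(\psi-\phi)=\delta N+\tr(B^*H'B)-2\Re\tr(B^*\sigma)+c+\theta_\psi.
\]
There is a matrix $B'$ of rank $n-1$ with $|B-B'|=b$ and $|B'|\leq|B|$. Replacing $B$ by $B'$ costs at most $Cb(1+\sqrt N)$. By \eqref{eq:var} and the hypothesis on $\psi$,
\begin{equation}\label{eq:barrier}
\cL(\psi-\phi)\geq\delta(1+N)-Cb(1+\sqrt N)\geq\frac\delta2(1+N)-Cb^2.
\end{equation}

\smallskip\noindent\textbf{Step 3. The Laplacian and $C^0$ estimates.}
We have $\p_{\bar k}Q=\p_{\bar k}\theta_\phi=v^ih_{i\bar k}$, and $S$ is invariant. Hence $\sum_kQ_{k\bar k}=\xi S+O(S)$, and so
\begin{equation}\label{eq:LS}
\cL S=\sum_k\cQ_{k\bar k}+O\big((1+N)S\big).
\end{equation}
Keep the terms $|\p h_{k\bar k}|^2_\Xi$ in \eqref{eq:Qtrace}. Since $\sum_k(\lambda_k+1/n)=S$, the Cauchy--Schwarz inequality shows that their contribution is at least $|\p S|_\Xi^2/S$. Therefore
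\[
\cL\log S\geq-C(1+N).
\]
Take $A$ large, and consider a maximum point of $\log S+A(\psi-\phi)$. It lies outside $E$, and there \eqref{eq:barrier} gives $b^2\geq1/C$. But $b^2\leq\Xi_{kk}\leq C/\lambda_k^2$ for each $k$, so $S\leq C$ at this point. With $m_0=\inf(\phi-\psi)$ we conclude that
\[
S\leq C/F,\qquad F=\exp\big(-A(\phi-\psi-m_0)\big).
\]

We bound $m_0$ by a variant of an argument of Weinkove \cite{Wei06}. The function $F$ is continuous on $M$, with $0\leq F\leq1=\max F$. Off $E$ it satisfies $dd^cF\geq-AF\chi_\phi\geq-C\kappa$, so it is $C\kappa$-psh on $M$. By the sub-mean value inequality on a small ball of fixed radius about a maximum point, $F\geq1/2$ on a set of volume at least $1/C$. On this set $\phi-\psi\leq m_0+C$. Since $\|\phi-\psi\|_{L^1}\leq C$, we get $m_0\geq-C$. This proves the first two estimates.

\smallskip\noindent\textbf{Step 4. The real Hessian.}
Let $E=\emptyset$ and $\psi=0$. Then $\phi$ and $S$ are bounded, and hence so is $|\p\phi|$. It remains to bound the $(2,0)$-part $\Theta_{ij}=\nabla_i\nabla_j\phi$ of the Hessian. Put $u=(1+|\Theta|^2)^{1/2}$ and
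\[
R^2=\sum_k\cQ_{k\bar k}+C_1(1+N),
\]
with $C_1$ large. By \eqref{eq:Qlower}, the form $\cQ$ becomes semi-positive after adding $C(1+N)$ times the metric. Its entries are therefore $O(R^2)$. We have $\p_{\bar j}\Theta_{kl}=\p_kh_{l\bar j}+O(1)$. So \eqref{eq:Qtrace} and \eqref{eq:LS} give
\[
|\p S|_\Xi\leq CR,\qquad y:=|\bp\Theta|_\Xi\leq CR,\qquad\cL S\geq R^2-C(1+N).
\]
Applying $\p_i\p_j$ to $Q=c+\theta+\xi\phi$ gives $\cL\Theta_{ij}=\cQ_{ij}+O((1+N)u)$. With $x=|\p\Theta|_\Xi$, it follows that
\[
2u\,\cL u+2|\p u|_\Xi^2=\cL|\Theta|^2\geq x^2+y^2-CuR^2-C(1+N)u^2.
\]
Since $2|\p u|_\Xi\leq x+y$, we have $x^2+y^2\geq4|\p u|_\Xi^2-4y|\p u|_\Xi$. Hence
\[
\cL u\geq\frac{(|\p u|_\Xi-y)^2}{u}-C_2R^2-C(1+N)u.
\]
Let $W=u+(C_2+1)S+A_1$, with $A_1>0$ to be chosen. Then $|\p W|_\Xi\leq\big||\p u|_\Xi-y\big|+C_3R$, with $C_3$ independent of $A_1$. Taking $A_1=C_3^2$, we get
\[
\frac{|\p W|^2_\Xi}{W}\leq\frac{(|\p u|_\Xi-y)^2}{u}+R^2,\qquad\text{and so}\qquad\cL\log W\geq-C(1+N).
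\]
Next, \eqref{eq:first} gives $\cL\phi_k=O(1+N)$. Therefore
\[
\cL|\p\phi|^2\geq b^2|\Theta|^2-C(1+N).
\]
Together with \eqref{eq:barrier}, for $A$ large these inequalities yield
\[
\cL\big(\log W+|\p\phi|^2-A\phi\big)\geq b^2\big(|\Theta|^2-CA\big).
\]
At a maximum point we obtain $|\Theta|^2\leq CA$, since $b>0$. Thus $W$ is bounded on $M$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Theorem \ref{thm:coercive} gives (1)$\Leftrightarrow$(2). Integration over $Y_\reg$ gives (3)$\Rightarrow$(2). Corollary \ref{cor:nef} gives (2)$\Rightarrow$(3), because $\omega\leq\omega_\tau$.

\begin{proof}[Proof of \textup{(2)}$\Rightarrow$\textup{(4)} and of the $C^{1,1}$ regularity]
Take the subsolution from Corollary \ref{cor:nef} as the reference form $\hc$. It has some margin $\delta$, and it also satisfies $\Tr_{\hc}\omega-\theta\leq c_X-\delta$ on $U\cap X_\reg$ for an open neighborhood $U$ of $X_\sing$.

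Use the data \eqref{eq:pert}. By \eqref{eq:pert2} and continuity, for small $\e$ we have
\begin{equation}\label{eq:strict}
\begin{aligned}
\Lambda_{n-1}(\omega_\e,\hc_\e)-\widehat\theta_\e&<c_\e\quad\text{on }M,\\
\Tr_{\hc_\e}\omega_\e-\widehat\theta_\e&<c_\e\quad\text{on }\pi^{-1}(U).
\end{aligned}
\end{equation}
Theorem \ref{thm:known}(1) gives smooth solutions $\phi_\e$ for these data, with $\sup\phi_\e=0$. Put $\psi=\eta\ell$ for a small fixed $\eta>0$. Off $E$,
\[
\hc_\e+dd^c\psi-\eta\kappa=(1-\eta)\pi^*\hc+\e\kappa.
\]
By \eqref{eq:pert2}, Proposition \ref{prop:est} applies with constants independent of $\e$. So $\phi_\e\geq\psi-C$, and $dd^c\phi_\e$ is uniformly bounded on compact subsets of $M\setminus E$.

At a minimum point of $\phi_\e$ we have $dd^c\phi_\e\geq0$ and $\xi\phi_\e=0$. The equation then gives $\Tr_{\hc_\e}\omega_\e-\widehat\theta_\e\geq c_\e$ there. By \eqref{eq:strict}, this point lies outside $\pi^{-1}(U)$, where $\psi\geq-C$. Hence $\|\phi_\e\|_{C^0}\leq C$.

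A subsequence converges in $C^1_{\rm loc}(M\setminus E)$ to a bounded invariant function $\phi$. It is $\hc$-psh on $X_\reg$, and it extends to a $\hc$-psh function on $X$ by normality. Equation \eqref{eq:J} passes to the limit by the Bedford--Taylor continuity theorem. Since $dd^c\phi$ is locally bounded, it then holds almost everywhere.

By \eqref{eq:var}, with $\sigma$ the semi-positive square root of the matrix of $\omega_\e$, the trace bound for $\phi_\e$ is a family of inequalities which are linear in the complex Hessian. They pass to the weak limit and give \eqref{eq:adm}. On compact subsets of $\Omega$ the trace bound also bounds $\hc_\e+dd^c\phi_\e$ from below. So the equations are uniformly elliptic there, and the Evans--Krylov estimate in the form of \cite{TWWY15} and the Schauder estimates show that $\phi$ is smooth on $\Omega$.

If $X$ is smooth, then $E=\emptyset$ and $\psi=0$. The last part of Proposition \ref{prop:est} gives $\phi\in C^{1,1}(X)$.
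\end{proof}

\begin{proof}[Proof of \textup{(4)}$\Rightarrow$\textup{(2)}]
Let $\phi$ be a solution, and let $Y\subsetneq X$ be an invariant irreducible subvariety which meets $\Omega$. If $Y$ is a point, then $c_X-\mu(Y)=\Tr_{\chi_\phi}\omega>0$ at that point. So let $p=\dim Y\geq1$.

On $\Omega$ we have $\Lambda_{n-1}<\Lambda_n$. Choose a continuous invariant function $\varsigma\geq0$ with compact support in $\Omega$, not identically zero on $Y$, such that $\varsigma\leq(\Lambda_n-\Lambda_{n-1})(\omega,\chi_\phi)$ on $\Omega$. On $M$, the bounded function $\pi^*\phi$ defines a K\"ahler current $\hc_\e+dd^c\pi^*\phi$. By \eqref{eq:adm}, it satisfies the hypothesis of Lemma \ref{lem:glue} for the form $\pi^*\omega$, with $k=n-1$ and $s=c_X-\varsigma+C\e$.

That lemma, followed by averaging, gives an invariant K\"ahler form $\chi'\in[\hc_\e]$ with Hamiltonian $\theta'$ such that
\[
\Lambda_{n-1}(\pi^*\omega,\chi')-\theta'\leq c_X-\varsigma+C\e.
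\]
In particular $\chi'\geq C^{-1}\pi^*\omega$, with $C$ independent of $\e$. Integrate over the strict transform of $Y$ and let $\e\to0$. We obtain
\[
\big(c_X-\mu(Y)\big)\int_Y\hc^p\geq C^{-p}\int_Y\varsigma\,\omega^p>0.
\]
The subvarieties which do not meet $\Omega$ are covered by the assumption in (4).
\end{proof}

\begin{proof}[Proof of uniqueness]
Let $\hc$ and $\psi=\eta\ell$ be as in the existence proof, with $\psi$ viewed as a function on $X_\reg$. For small $\eta$, the set
\[
\Sigma=\{x\in X_\reg\mid\Tr_{\chi_\psi}\omega-\theta_\psi\geq c_X\}
\]
misses $U$. It also misses $\{\omega^n=0\}$, because $\Lambda_n=\Lambda_{n-1}$ there. So $\Sigma$ is a compact subset of $\Omega$.

Let $\phi_1,\phi_2$ be solutions and let $0<t<1$. The function $\phi_1-(1-t)\phi_2-t\psi$ attains its minimum over $X_\reg$ at some point $x_0$. It lies in $W^{2,q}_{\rm loc}$ for all $q<\infty$. By Bony's maximum principle \cite{Lio83}, there are points $x_j\to x_0$, outside any given null set, at which
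\[
\chi_{\phi_1}\geq(1-o(1))\big((1-t)\chi_{\phi_2}+t\chi_\psi\big)>0.
\]
At these points \eqref{eq:J} for $\phi_1$, \eqref{eq:adm} for $\phi_2$ and convexity give
\[
c_X+\theta_{\phi_1}\leq(1-t)(c_X+\theta_{\phi_2})+t\Tr_{\chi_\psi}\omega+o(1).
\]
Since $\theta_{\phi_1}=(1-t)\theta_{\phi_2}+t\theta_\psi$ at $x_0$, we get $x_0\in\Sigma$. Letting $t\to0$ shows that the infimum of $\phi_1-\phi_2$ over $X_\reg$ is attained on $\Sigma$. By symmetry, so is the supremum.

On $\Omega$, the difference $\phi_1-\phi_2$ solves a linear elliptic equation with no zeroth order term. If $\Omega$ is connected, the strong maximum principle shows that it is constant on $\Omega$. Its infimum and supremum therefore agree.
\end{proof}

\section{A numerical criterion for extremal K\"ahler metrics}\label{sec:ext}
Let $X$ be smooth, and let $T$ be a maximal compact torus in $\mathrm{Aut}_{\rm red}(X)$. Let $v_\ext$ be the extremal vector field, with normalized Hamiltonian $\theta_\ext$, and put $\overline S=nc_1(X)\cdot\beta^{n-1}/\beta^n$. We follow the conventions of \cite[Section 6]{Tak}, which is based on \cite{DJ25}. The modified $K$-energy is invariant under $T^\C$, and the Chen--Tian formula reads
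\[
K_{v_\ext}=\mathrm{Ent}+J_{-v_\ext}^{-\Ric(\hc)},
\]
where $\mathrm{Ent}$ is the relative entropy. Let $J_{T^\C}(\phi)$ be the minimum of $J_0^{\hc}$ over the $T^\C$-orbit of $\chi_\phi$. Let $\delta_\beta^{T^\C}$ be the supremum of all $\lambda$ for which $\mathrm{Ent}-\lambda J_{T^\C}$ is bounded below.

\begin{thm}\label{thm:ext}
Let $\lambda\leq\delta_\beta^{T^\C}$ be a real number such that $\lambda\beta-c_1(X)$ is nef and big. Suppose that
\[
\int_Y\Big(\big((n-p)\lambda-\overline S-\theta_\ext\big)\hc^p+p\,\Ric(\hc)\wedge\hc^{p-1}\Big)>0
\]
for every invariant irreducible subvariety $Y$ of dimension $p$, with $0\leq p\leq n-1$. Then $\beta$ contains an extremal K\"ahler metric.
\end{thm}

\begin{proof}
Take $\omega=\lambda\hc-\Ric(\hc)$ and $v=-v_\ext$. Then $c_X=n\lambda-\overline S$, and the hypothesis is exactly \eqref{eq:NM}. By Theorem \ref{thm:coercive}, $J_v^\omega\geq\delta J_0^{\hc}-C$ for some $\delta>0$.

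In each $T^\C$-orbit choose $\phi$ with $J_0^{\hc}(\phi)=J_{T^\C}(\phi)$. Since $\lambda-\delta/2<\delta_\beta^{T^\C}$,
\[
K_{v_\ext}(\phi)=\mathrm{Ent}(\phi)-\lambda J_0^{\hc}(\phi)+J_v^\omega(\phi)\geq\frac\delta2J_{T^\C}(\phi)-C.
\]
Thus $K_{v_\ext}$ is coercive relative to $T^\C$. This implies the existence of an extremal metric in $\beta$ by \cite{He19}; see also \cite[Section 6]{Tak}.
\end{proof}

\begin{thebibliography}{BBEGZ19}

\bibitem[BBEGZ19]{BBEGZ19} R.~Berman, S.~Boucksom, P.~Eyssidieux, V.~Guedj and A.~Zeriahi, \emph{K\"ahler--Einstein metrics and the K\"ahler--Ricci flow on log Fano varieties}, J. Reine Angew. Math. 751 (2019).

\bibitem[BM97]{BM97} E.~Bierstone and P.~Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. 128 (1997).

\bibitem[BK07]{BK07} Z.~B{\l}ocki and S.~Ko{\l}odziej, \emph{On regularization of plurisubharmonic functions on manifolds}, Proc. Amer. Math. Soc. 135 (2007).

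\bibitem[Che21]{Che21} G.~Chen, \emph{The $J$-equation and the supercritical deformed Hermitian--Yang--Mills equation}, Invent. Math. 225 (2021).

\bibitem[Che00]{Che00} X.~X.~Chen, \emph{On the lower bound of the Mabuchi energy and its application}, Int. Math. Res. Not. (2000).

\bibitem[CTW17]{CTW17} J.~Chu, V.~Tosatti and B.~Weinkove, \emph{On the $C^{1,1}$ regularity of geodesics in the space of K\"ahler metrics}, Ann. PDE 3 (2017).

\bibitem[CS17]{CS17} T.~Collins and G.~Sz\'ekelyhidi, \emph{Convergence of the $J$-flow on toric manifolds}, J. Differential Geom. 107 (2017).

\bibitem[DP21]{DP21} V.~Datar and V.~Pingali, \emph{A numerical criterion for generalised Monge--Amp\`ere equations on projective manifolds}, Geom. Funct. Anal. 31 (2021).

\bibitem[DJ25]{DJ25} T.~Delcroix and S.~Jubert, \emph{Numerical invariants for weighted cscK metrics}, arXiv:2503.01680.

\bibitem[Dem12]{Dem12} J.-P.~Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

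\bibitem[DP04]{DP04} J.-P.~Demailly and M.~P\u{a}un, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. 159 (2004).

\bibitem[Don99]{Don99} S.~K.~Donaldson, \emph{Moment maps and diffeomorphisms}, Asian J. Math. 3 (1999).

\bibitem[FM26]{FM26} H.~Fang and B.~Ma, \emph{The $J$-null locus and local regularity of weak solutions of the semistable $J$-equation}, arXiv:2609.26340.

\bibitem[GTW99]{GTW99} P.~Guan, N.~Trudinger and X.-J.~Wang, \emph{On the Dirichlet problem for degenerate Monge--Amp\`ere equations}, Acta Math. 182 (1999).

\bibitem[He19]{He19} W.~He, \emph{On Calabi's extremal metric and properness}, Trans. Amer. Math. Soc. 372 (2019).

\bibitem[LS15]{LS15} M.~Lejmi and G.~Sz\'ekelyhidi, \emph{The $J$-flow and stability}, Adv. Math. 274 (2015).

\bibitem[LS16]{LS16} H.~Li and Y.~Shi, \emph{A criterion for the properness of the $K$-energy in a general K\"ahler class (II)}, Commun. Contemp. Math. 18 (2016).

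\bibitem[Lio83]{Lio83} P.-L.~Lions, \emph{A remark on Bony maximum principle}, Proc. Amer. Math. Soc. 88 (1983).

\bibitem[Liu26a]{Liu26a} J.~Liu, \emph{The $J$-equation at the birational minimal slope}, arXiv:2609.28411.

\bibitem[Liu26b]{Liu26b} J.~Liu, \emph{Finiteness of null subvarieties and optimal destabilizers for the $J$-equation}, arXiv:2609.14713.

\bibitem[Mur]{Mur} R.~Murakami, \emph{Weak solutions of the generalized Monge--Amp\`ere equation and the supercritical deformed Hermitian--Yang--Mills equation: boundary cases}, preprint.

\bibitem[RR85]{RR85} M.~Rosenblum and J.~Rovnyak, \emph{Hardy classes and operator theory}, Oxford University Press, 1985.

\bibitem[SD20]{SD20} Z.~Sj\"ostr\"om Dyrefelt, \emph{Optimal lower bounds for Donaldson's $J$-functional}, Adv. Math. 374 (2020).

\bibitem[Son20]{Son20} J.~Song, \emph{Nakai--Moishezon criterions for complex Hessian equations}, arXiv:2012.07956.

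\bibitem[SW08]{SW08} J.~Song and B.~Weinkove, \emph{On the convergence and singularities of the $J$-flow with applications to the Mabuchi energy}, Comm. Pure Appl. Math. 61 (2008).

\bibitem[SW13]{SW13} J.~Song and B.~Weinkove, \emph{The degenerate $J$-flow and the Mabuchi energy on minimal surfaces of general type}, arXiv:1309.3810.

\bibitem[Tak]{Tak} R.~Takahashi, \emph{On the modified $J$-equation}, arXiv:2207.04953.

\bibitem[T\^o23]{To23} T.~D.~T\^o, \emph{Degenerate $J$-flow on compact K\"ahler manifolds}, Math. Z. 303 (2023).

\bibitem[TWWY15]{TWWY15} V.~Tosatti, Y.~Wang, B.~Weinkove and X.~Yang, \emph{$C^{2,\alpha}$ estimates for nonlinear elliptic equations in complex and almost complex geometry}, Calc. Var. Partial Differential Equations 54 (2015).

\bibitem[Wei06]{Wei06} B.~Weinkove, \emph{On the $J$-flow in higher dimensions and the lower boundedness of the Mabuchi energy}, J. Differential Geom. 73 (2006).

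\bibitem[Yak70]{Yak70} V.~A.~Yakubovich, \emph{Factorization of symmetric matrix polynomials}, Dokl. Akad. Nauk SSSR 194 (1970).

\end{thebibliography}

\end{document}
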